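\documentclass{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem*{Theorem}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\edim}{\operatorname{edim}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Tor}{\operatorname{Tor}}

\begin{document}
\title{Regular rings, perfectoid algebras, and numbers of generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
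We give an elementary proof of the $p$-adic Kunz theorem of Bhatt, Iyengar,
and Ma, which characterizes regular rings by the existence of a faithfully flat
perfectoid algebra. In such an algebra the maximal ideal of a $d$-dimensional
local ring lies inside a proper ideal with $d$ generators, and flatness then
forces the embedding dimension to be at most $d$. The same count proves the
almost flat version of the theorem.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the mixed characteristic form of Kunz's
theorem~\cite{Kunz}. Fix a prime $p$. Our purpose is to give a simpler proof of
the following result of Bhatt, Iyengar, and Ma~\cite[Theorem~4.7]{BIM}.

\begin{Theorem}[see Theorem~\ref{thm:kunz} and Corollary~\ref{cor:tor}]
For a noetherian ring $R$ whose Jacobson radical contains $p$, the following
conditions are equivalent.
\begin{enumerate}[\quad\rm(1)]
\item $R$ is regular.
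\item Some perfectoid $R$-algebra is faithfully flat.
\item Some perfectoid $R$-algebra $A$ has $\Spec A\to\Spec R$ surjective and
$\Tor^R_i(A,A)=0$ for $i\gg0$.
\end{enumerate}
\end{Theorem}

The heart of the theorem is (2)$\Rightarrow$(1), and we prove it by counting
generators. Suppose first that $(R,\fm,k)$ is local of characteristic $p$, with
system of parameters $f_1,\dots,f_d$, and that $A$ is a faithfully flat perfect
$R$-algebra. For a large power $q$ of $p$ one has
$\fm^q\subseteq(f_1,\dots,f_d)$, and taking $q$th roots gives
\[
\fm A\subseteq (f_1^{1/q},\dots,f_d^{1/q})A\ne A\,.
\]
On the other hand, in a flat algebra every proper ideal containing $\fm A$ needs
at least $\edim R$ generators, where $\edim R$ is the embedding dimension
(Theorem~\ref{thm:count}). Thus $\edim R\le d$, which is the definition of
regularity. In mixed characteristic one takes $p$ as one of the parameters and
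extracts the roots modulo $p$ (Lemma~\ref{lem:generators}).

The count involves only $\Tor_1^R(k,A)$, and it keeps track of the annihilator
of this module. It therefore also yields the second theorem announced
in~\cite{BIM}, which is Corollary~5.7 there.

\begin{Theorem}[see Theorem~\ref{thm:almost}]
Let $R$ be noetherian and $p$-torsionfree, with Jacobson radical containing $p$.
If $A$ is an almost flat perfectoid $R$-algebra and $M\otimes_RA\neq0$ for every
nonzero $R$-module $M$, then $R$ is regular.
\end{Theorem}

The proof of (2)$\Rightarrow$(1) in~\cite{BIM} is homological. One shows that
$A/\sqrt{\fm A}$ has finite flat dimension over $A$, extending a result of
Aberbach and Hochster~\cite{AH}, deduces that $k$ has finite flat dimension over
$R$, and invokes the Auslander--Buchsbaum--Serre theorem. The treatment of
Asgharzadeh and Ishizuka~\cite[\S2]{AI}, written for projective dimension,
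shortens the first step by using that perfectoid rings are reduced; this is the
shortest earlier route that we know. Hayashi~\cite{Hayashi} avoids the last step
for flat perfectoid towers of noetherian rings, by way of Kunz's theorem and a
theorem of Gabber and Lurie~\cite[\S3]{Lurie}. The count needs none of the three
steps, and does not assume Kunz's theorem. The saving is largest in the almost
flat case, where one paragraph replaces the dg algebra resolutions, valuations,
solid closure, and open mapping theorem of~\cite[\S5]{BIM}.

The inequality behind the count goes back to Lech~\cite{Lech}, and our proof of
it is modelled on an argument of Brochard~\cite{Brochard}; see
Remark~\ref{rem:credit}. What appears to be new is its application to roots of a
system of parameters. The other two implications are proved along known lines:
(1)$\Rightarrow$(2) by one construction that covers all characteristics and
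residue fields, and (3)$\Rightarrow$(1) by the strategy of~\cite{BIM}, reduced to
a short computation with cycles. No result of~\cite{BIM} is used.

\section{A criterion for regularity}
Rings are commutative. As usual, regularity of a noetherian ring is tested at
its maximal ideals.

\begin{theorem}
\label{thm:count}
Let $(R,\fm,k)$ be a noetherian local ring, $A$ an $R$-algebra, and set
$\fc:=\ann_A\Tor^R_1(k,A)$. Let $z_1,\dots,z_d$ be elements of $A$ with
$\fm A\subseteq(z_1,\dots,z_d)$. If $d<\edim R$, then
\[
\fc^{\,d+1}\subseteq(z_1,\dots,z_d)\,.
\]
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_n$ be minimal generators of $\fm$. For elements
$v_1,\dots,v_n$ of a free $A$-module $V$ one has
\begin{equation}
\label{eq:independent}
\sum x_iv_i=0\quad\Longrightarrow\quad \fc v_i\subseteq\fm V
\quad\text{for each $i$.}
\end{equation}
Indeed, we may assume $V=A$. Then $\sum x_i\otimes v_i$ lies in the kernel of
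$\fm\otimes_RA\to A$, which is $\Tor_1^R(k,A)$. So $\fc$ kills this element, and
also its image $(v_1,\dots,v_n)$ in $(\fm/\fm^2)\otimes_RA\cong(A/\fm A)^n$.

Let $(K,\partial)$ be the Koszul complex on $z_1,\dots,z_d$ over $A$. Choose
$y_i\in K_1$ with $\partial y_i=x_i$, and for $0\le r\le n$ set
\[
w_r:=y_1\wedge\dots\wedge y_r
\qquad\text{and}\qquad
L_r:=\fm K_r+\partial K_{r+1}\,.
\]
We claim that if $b\in A$ and $r\ge1$ satisfy $bw_r\in L_r$, then
$\fc\, bw_{r-1}\subseteq L_{r-1}$. Write $bw_r=\sum x_iv_i+\partial v$ and apply
$\partial$ to get
\[
\sum_{i=1}^r(-1)^{i-1}x_i\,b\,
y_1\wedge\dots\wedge\widehat{y_i}\wedge\dots\wedge y_r
-\sum_{i=1}^n x_i\,\partial v_i=0\,.
\]
The coefficient of $x_r$ is $\pm bw_{r-1}-\partial v_r$.
By~\eqref{eq:independent}, $\fc$ multiplies it into $\fm K_{r-1}$, which proves
the claim.

Now $d+1\le n$, and $w_{d+1}=0$ because $K_{d+1}=0$. Applying the claim $d+1$
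times gives $\fc^{\,d+1}w_0\subseteq L_0$, where $w_0=1$ and
$L_0=(z_1,\dots,z_d)$.
\end{proof}

\begin{corollary}
\label{cor:count}
In the notation above, suppose that $d=\dim R$ and
\[
\fm A\subseteq(z_1,\dots,z_d)\subseteq\sqrt{\fm A}\,.
\]
If $R$ is not regular, then $\fm A$ contains a power of $\fc$. In particular, if
$A$ is flat over $R$ and $\fm A\ne A$, then $R$ is regular.
\end{corollary}

\begin{proof}
If $R$ is not regular, then $d<\edim R$. Apply Theorem~\ref{thm:count}, noting
that $\fm A$ contains a power of $(z_1,\dots,z_d)$. When $A$ is flat, $\fc=A$.
\end{proof}

\begin{remark}
\label{rem:credit}
For $\fc=A$, condition~\eqref{eq:independent} says that $x_1,\dots,x_n$ are
independent in $A$ in the sense of Lech~\cite{Lech}. Kunz~\cite{Kunz} used this
notion in a different way, to compute the colengths of Frobenius powers of
$\fm$. The case $\fc=A$ of Theorem~\ref{thm:count} is known. It extends the
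classical fact that embedding dimension cannot drop along a flat local map, and
it follows from~\cite[Theorem~3.4]{Brochard}. The descending induction above is a
pared-down form of~\cite[Corollary~3.3]{Brochard}, with the ideal $\fc$ added.
\end{remark}

\section{Recollections on perfectoid rings}
The material in this section is known, and we include proofs of what we need.
The letter $q$ always denotes a power of $p$. A ring $B$ of characteristic $p$
is \emph{perfect} if its Frobenius map is bijective. Its ring of Witt vectors
$W(B)$ is then the unique $p$-torsionfree, $p$-adically complete ring with
reduction $B$ modulo $p$, and it carries the multiplicative Teichm\"uller section
$b\mapsto[b]$; see~\cite[II, \S\S4--6]{Serre}.

\begin{definition}
\label{def:perfectoid}
A ring $A$ is \emph{perfectoid} if $A\cong W(B)/(\xi)$, where $B$ is perfect,
$\xi=[a]+pu$ with $a\in B$ and $u$ a unit of $W(B)$, and $B$ is $a$-adically
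complete.
\end{definition}

This is the notion of~\cite[Definition~3.5]{BMS}, adopted in~\cite{BIM}, in one
of its standard equivalent forms; see~\cite[Remark~8.6]{Lau}
or~\cite[Theorem~3.10]{BS}.

Fix such a presentation, and write $b^\sharp$ for the image of $[b]$ in $A$. An
element $t=b^\sharp$ comes with compatible roots $t^{1/q}:=(b^{1/q})^\sharp$. Set
$\pi:=a^\sharp$. Then $\pi A=pA$, and $A/pA\cong B/aB$ with $b^\sharp$
corresponding to $b$. In particular, every element of $A$ is congruent modulo
$p$ to some $b^\sharp$.

\begin{lemma}
\label{lem:radical}
Let $f_1,\dots,f_r\in A$, with $r\ge0$, and choose $t_i=b_i^\sharp$ congruent to
$f_i$ modulo $p$. The radical of $(p,f_1,\dots,f_r)$ is the increasing union,
over $q$, of the ideals
\[
(\pi^{1/q},t_1^{1/q},\dots,t_r^{1/q})\,.
\]
\end{lemma}

\begin{proof}
All these ideals contain $p$, so we may compare them in $A/pA\cong B/aB$. As
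Frobenius is an automorphism of $B$, one has $c^q\in(a,b_1,\dots,b_r)$ if and
only if $c\in(a^{1/q},b_1^{1/q},\dots,b_r^{1/q})$.
\end{proof}

Write $A[p]$ for the annihilator of $p$ in $A$. For the next statement
compare~\cite[\S8]{Lau} and~\cite[\S2.1]{CS}.

\begin{lemma}
\label{lem:torsion}
One has $A[p]=A[p]^2$, and $\pi^{1/q}A[p]=0$ for every $q$.
\end{lemma}

\begin{proof}
If $ab=0$ in $B$, then $\pi b^\sharp=0$, so $b^\sharp\in A[p]$. Such elements
generate $A[p]$. Indeed, suppose $pf=\xi w$ in $W(B)$ and write $w=[b]+pw'$.
Reduction modulo $p$ gives $ab=0$. Hence $pf=pu[b]+p\xi w'$, and so
$f\equiv u[b]$ modulo $\xi$.

Now $ab=0$ implies $a^{1/q}b^{1/q}=0$ for all $q$, whence $a^{1/q}b=0$ and
$ab^{1/p}=0$. Thus $b^\sharp$ is killed by $\pi^{1/q}$, and it is the $p$th power
of $(b^{1/p})^\sharp\in A[p]$.
\end{proof}

The construction below is a uniform version of~\cite[Example~3.8]{BIM}; see also
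Shimomoto~\cite[Proposition~4.9]{Shimomoto} and~\cite[\S3.1]{CS}.

\begin{proposition}
\label{prp:cover}
A regular local ring $(R,\fm,k)$ with $p\in\fm$ has a flat perfectoid algebra $A$
with $\fm A\neq A$.
\end{proposition}

\begin{proof}
We may assume $R$ is complete, of dimension $d$. Let $C$ be a Cohen ring of $k$
and $k'$ a perfect field containing $k$. There are local maps $C\to R$ and
$C\to W(k')$ lifting the identity of $k$ and its inclusion in $k'$;
see~\cite[Theorems~29.1 and~29.2]{Matsumura}. Set $S:=C[[X_1,\dots,X_d]]$, with
maximal ideal $\fn=(p,X)$, and map $S$ onto $R$ by sending the $X_i$ to
generators of $\fm$. Since $p\in\fm$, the kernel contains an element $\xi=p-f$
with $f\in(X)S$. As $\xi\notin\fn^2$, the ring $S/(\xi)$ is a domain of dimension
$d$, so $R=S/(\xi)$.

Let $D$ be the $(p,X)$-adic completion of the flat $C[X]$-algebra
$W(k')[X_1^{1/p^\infty},\dots,X_d^{1/p^\infty}]$. It is flat over $S$, because
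over a noetherian ring the limit of a surjective system of flat
$S/\fn^n$-modules is flat~\cite[Tag~0912]{Stacks}. Explicitly, $D$ consists of
the series $\sum c_\alpha X^\alpha$, with $c_\alpha\in W(k')$ and
$\alpha\in\mathbb Z[1/p]_{\geq0}^d$, in which for each $N$ only finitely many
terms have both $|\alpha|<N$ and $p^N\nmid c_\alpha$. So $D$ is $p$-torsionfree
and $p$-adically complete, and $B:=D/pD$ is the ring of series over $k'$ with
finitely many terms below each degree. This ring is perfect, hence $D=W(B)$.

Write $\xi=[a]+pu$ in $D$. Then $a\in(X)B$. Since $B$ is $(X)$-adically complete,
it is $a$-adically complete~\cite[Tag~090T]{Stacks}. The constant term map
$D\to W(k')$ sends $\xi$ to $p$ and $[a]$ to $0$. Thus $u$ has constant term $1$,
and so is a unit. Therefore $A:=D/(\xi)=D\otimes_SR$ is perfectoid and flat over
$R$. Finally $A/\fm A$ maps onto $k'$.
\end{proof}

\section{Applications}
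The following observation connects the two preceding sections. We write $A_\fm$
for $A\otimes_RR_\fm$.

\begin{lemma}
\label{lem:generators}
Let $R$ be a noetherian ring, $\fm$ a maximal ideal containing $p$, and $A$ a
perfectoid $R$-algebra. Set $d:=\dim R_\fm$. If $p$ is either zero or a
nonzerodivisor in $R_\fm$, then there are $z_1,\dots,z_d\in A_\fm$ with
\[
\fm A_\fm\subseteq(z_1,\dots,z_d)\subseteq\sqrt{\fm A_\fm}\,.
\]
\end{lemma}

\begin{proof}
Choose $f_1,\dots,f_r\in\fm$ giving a system of parameters for $R_\fm/pR_\fm$.
Localizing Lemma~\ref{lem:radical} shows that $\sqrt{\fm A_\fm}$ is the increasing
union of the ideals $(\pi^{1/q},t_1^{1/q},\dots,t_r^{1/q})A_\fm$. One of them
contains the finitely generated ideal $\fm A_\fm$. If $p$ is a nonzerodivisor in
$R_\fm$, then $r+1=d$ and we are done. If $p=0$ in $R_\fm$, then $r=d$ and $ps=0$
for some $s\in R\smallsetminus\fm$. Lemma~\ref{lem:torsion} gives $\pi^{1/q}s=0$,
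so the generator $\pi^{1/q}$ vanishes in $A_\fm$ and can be omitted.
\end{proof}

\begin{theorem}
\label{thm:kunz}
A noetherian ring $R$ whose Jacobson radical contains $p$ is regular if and only
if it has a faithfully flat perfectoid algebra.
\end{theorem}

\begin{proof}
Let $A$ be such an algebra and $\fm$ a maximal ideal of $R$. Set
$\fa:=\ann_R(p)$. Flatness gives $\fa A=A[p]$, so $\fa A=\fa^2A$ by
Lemma~\ref{lem:torsion}, and $\fa=\fa^2$ by faithful flatness. By Nakayama's
lemma $\fa R_\fm$ is $R_\fm$ or $0$; that is, $p$ is zero or a nonzerodivisor in
$R_\fm$. Thus Lemma~\ref{lem:generators} applies, and Corollary~\ref{cor:count},
for the faithfully flat map $R_\fm\to A_\fm$, shows that $R_\fm$ is regular.

Now suppose $R$ is regular. For each maximal ideal $\fm$, let $A(\fm)$ be the
$R_\fm$-algebra given by Proposition~\ref{prp:cover}. As in~\cite{BIM}, take
$A:=\prod_\fm A(\fm)$. This ring is perfectoid, since every ingredient of
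Definition~\ref{def:perfectoid} commutes with products. Products of flat modules
over a noetherian ring are flat~\cite[Tag~05CZ]{Stacks}, and $\fm A\ne A$ for
each $\fm$. So $A$ is faithfully flat over $R$.
\end{proof}

\subsection{Vanishing of higher Tor}
It remains to treat condition (3) of the Introduction. Here we follow~\cite{BIM}
in passing from $A$ to $A/\sqrt{\fm A}$, using the device
of~\cite[Lemma~3.2]{BIM} directly on cycles. Lemma~\ref{lem:torsion} takes the
place of $p$-complete Tor amplitude, and no spectral sequence or localization is
needed. For local $R$ and $r=\dim R$, the next result
is~\cite[Theorem~4.1]{BIM}.

\begin{proposition}
\label{prp:tor}
Let $\fm=\sqrt{(p,f_1,\dots,f_r)}$ be a maximal ideal of a ring $R$, with residue
field $k$, and let $A$ be a perfectoid $R$-algebra with $\fm A\ne A$. If an
$R$-module $M$ has $\Tor_i^R(A,M)=0$ for $s\le i\le s+r+1$, then
$\Tor^R_{s+r+1}(k,M)=0$.
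\end{proposition}

\begin{proof}
Take $t_1,\dots,t_r$ as in Lemma~\ref{lem:radical} and put $t_0:=\pi$. Set
$A_0:=A$ and $A_{j+1}:=A_j/I_j$, where $I_j:=\bigcup_q t_j^{1/q}A_j$. By that
lemma $A_j$ is reduced for $j\ge1$, and $A_{r+1}=A/\sqrt{\fm A}$. Fix $j$ and
write $t=t_j$. For $v\in A_j$ one has
\[
t^{1/q}v=0\quad\Longrightarrow\quad t^{1/(pq)}v=0\,.
\]
For $j\ge1$ this holds as $A_j$ is reduced, and for $j=0$ it holds by
Lemma~\ref{lem:torsion}, since then $v\in A[p]$.

Let $F$ be a free resolution of $M$, and suppose $\Tor_i^R(A_j,M)=0$. A cycle in
$I_j\otimes_RF_i$ has the form $t^{1/q}v$ with $v\in A_j\otimes_RF_i$. By the
implication above, $t^{1/(pq)}v$ is a cycle in $A_j\otimes_RF$, and so equals some
$\partial w$. Then $t^{1/q}v=\partial(t^{(p-1)/(pq)}w)$ is a boundary in
$I_j\otimes_RF$. Thus $\Tor_i^R(I_j,M)=0$.

The exact sequences $0\to I_j\to A_j\to A_{j+1}\to0$ now give, by induction on
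$j$, that $\Tor_i^R(A_j,M)=0$ for $s+j\le i\le s+r+1$. Take $j=r+1$, and note that
$A_{r+1}$ is a nonzero direct sum of copies of $k$.
\end{proof}

\begin{corollary}
\label{cor:tor}
Let $R$ be a noetherian ring whose Jacobson radical contains $p$, and $A$ a
perfectoid $R$-algebra. If $\Spec A\to\Spec R$ is surjective and
$\Tor_i^R(A,A)=0$ for $i\gg0$, then $R$ is regular.
\end{corollary}

\begin{proof}
Let $\fm$ be a maximal ideal, with residue field $k$; surjectivity gives
$\fm A\ne A$. Proposition~\ref{prp:tor} with $M=A$ yields $\Tor_i^R(k,A)=0$ for
$i\gg0$, and then with $M=k$ it yields $\Tor^R_i(k,k)=0$ for $i\gg0$. So $k$ has
finite projective dimension over $R_\fm$, and $R_\fm$ is regular by the
Auslander--Buchsbaum--Serre theorem~\cite[Theorem~19.2]{Matsumura}.
\end{proof}

Since (2)$\Rightarrow$(3) is clear, this completes the proof of the first theorem
of the Introduction.

\section{Almost flatness}
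In this section we apply the count when $\Tor_1$ is only small. Let $A$ be a
perfectoid $R$-algebra. An $A$-module is called \emph{almost zero} when its
annihilator contains $\sqrt{pA}$, and $A$ is \emph{almost flat} when
$\Tor_i^R(M,A)$ is almost zero for all $R$-modules $M$ and all $i\ge1$. Only a
small part of this condition is needed.

\begin{theorem}
\label{thm:almost}
Let $R$ be noetherian and $p$-torsionfree, with Jacobson radical containing $p$.
Let $A$ be a perfectoid $R$-algebra such that $M\otimes_RA\ne0$ for every nonzero
$R$-module $M$. If $\Tor_1^R(R/\fm,A)$ is almost zero for each maximal ideal
$\fm$, then $R$ is regular.
\end{theorem}

\begin{proof}
Suppose some $R_\fm$ is not regular. By Lemma~\ref{lem:generators} and
Corollary~\ref{cor:count}, the ideal $\fm A_\fm$ contains a power of $JA_\fm$,
where $J:=\sqrt{pA}$. Lemma~\ref{lem:radical} with $r=0$ shows that $J=J^2$, so
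$JA_\fm\subseteq\fm^NA_\fm$ for every $N$. As $A/\fm^NA=A_\fm/\fm^NA_\fm$, we
obtain
\[
p\in\fm^NA\qquad\text{for every $N$.}
\]
Let $E$ be the injective hull of the $R$-module $R/\fm$. Each element of $E$ is
killed by a power of $\fm$, and $E=pE$ because $p$ is a nonzerodivisor in $R$.
Given $e\in E$, write $e=pe'$ and choose $N$ with $\fm^Ne'=0$. For every $y\in A$
one has $py\in\fm^NA$, and hence $e\otimes y=e'\otimes py=0$. Thus
$E\otimes_RA=0$, contrary to the hypothesis.
\end{proof}

\end{document}
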